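\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}

\begin{document}

\begin{center}
{\bf\Large A short proof of the closure theorem for $\vee$-systems}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Feigin and Veselov proved that real and complex $\vee$-systems are closed under restriction and under passing to subsystems, provided that the resulting canonical form is non-degenerate. We derive both statements from the definition by a single dimension count, without the WDVV equation or the Frobenius multiplication. We also describe what happens for isotropic subsystems.
\end{abstract}

\section{Introduction}

This note is about the $\vee$-systems, the finite collections of covectors which Veselov \cite{V1,V2} introduced to describe logarithmic solutions of the WDVV equation. They include the Coxeter root systems and their deformations \cite{CV}. Their basic structural property is the closure theorem of Feigin and Veselov \cite[Theorems 2 and 4]{FV2}: under natural non-degeneracy assumptions, both the subsystems and the restrictions of a $\vee$-system are $\vee$-systems. The real restriction theorem goes back to \cite{FV1}, and it has recently been used in the finiteness theorem of de Borbon and Veselov \cite{BV}.

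The two halves are proved in \cite{FV2} by different methods. For subsystems one decomposes the space into eigenspaces and considers the possible positions of a plane. For restrictions one passes from the $\vee$-conditions to the WDVV equation, and then to an associative multiplication with poles on the hyperplanes. One shows that this multiplication has a limit on the intersection subspace and that the limit is tangent to it. Finally one identifies its prepotential and returns from the WDVV equation to the $\vee$-conditions.

Alkadhem and Feigin followed the same route for restrictions in the trigonometric case \cite{AF1}. They have also extended both closure properties to oriented $\vee$-systems \cite{AF2}. A parallel result is due to Couwenberg, Heckman and Looijenga \cite{CHL}: a Dunkl system, which is a flat connection built from the orthogonal projections of a positive Hermitian form, induces Dunkl systems along each stratum and transversally to it. See \cite[Appendix A]{BP} for the restriction of general flat torsion-free logarithmic connections.

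We prove both halves at once, in the full generality of \cite{FV2}. For each covector we choose an auxiliary vector by counting dimensions. One identity then shows that this vector is the new dual of the covector and that the new $\vee$-conditions hold. No limits, residues, commutators, projections or eigenspace decompositions are needed, and no earlier result is assumed.

The only preparation is to sum the $\vee$-conditions over the planes through a covector (Lemma~\ref{sum}). This step is not new. It opens the proof of the subsystem theorem in \cite{FV2}, and its commutator form is standard for holonomy Lie algebras (see \cite{FV3}). Our contribution is the observation that the whole closure theorem follows from it in a few lines.

The complete proof consists of Lemma~\ref{sum} in Section 2 and Theorem~\ref{main} in Section 3. Section 4 is a supplement on isotropic subsystems.

\section{Complex $\vee$-systems and partial sums}

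Let $V$ be a finite-dimensional real or complex vector space, and let $\A$ be a finite collection of non-zero covectors on $V$. Collinear covectors are allowed, and repeated ones are counted with multiplicity. Angle brackets denote the linear span. For a subspace $X\subset V^*$ put
$$
G_X(x,y)=\sum_{\beta\in\A\cap X}\beta(x)\beta(y),
\qquad
\varphi_X(x)=G_X(x,\cdot)=\sum_{\beta\in\A\cap X}\beta(x)\,\beta .
$$
The form $G=G_{V^*}$ is the {\it canonical form} of $\A$. Suppose that it is non-degenerate. Then each $\xi\in V^*$ has a {\it dual vector} $\xi^\vee\in V$, defined by $G(\xi^\vee,\cdot)=\xi$, and we write $X^\vee=\{\xi^\vee:\xi\in X\}$.

Such a collection $\A$ is a {\it $\vee$-system} if
\begin{equation}\label{vee}
\varphi_\pi(\alpha^\vee)\in\langle\alpha\rangle
\end{equation}
for every $\alpha\in\A$ and every two-dimensional plane $\pi\subset V^*$ containing $\alpha$. Applying $\xi\mapsto\xi^\vee$ to (\ref{vee}) gives the usual form
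$\sum_{\beta\in\A\cap\pi}\beta(\alpha^\vee)\beta^\vee=\lambda\alpha^\vee$
of the $\vee$-conditions.

\begin{lemma}\label{sum}
If $\A$ is a $\vee$-system, then $\varphi_X(\alpha^\vee)\in\langle\alpha\rangle$ for every subspace $X\subset V^*$ and every $\alpha\in\A\cap X$.
\end{lemma}
{\bf Proof.} We work modulo $\alpha$, so that the covectors collinear to $\alpha$ contribute nothing. Every other covector of $\A\cap X$ lies in exactly one plane $\pi$ through $\alpha$, and $\pi\subset X$. Summing over these planes and using (\ref{vee}), we get
$\varphi_X(\alpha^\vee)\equiv\sum_\pi\varphi_\pi(\alpha^\vee)\equiv0$. \hfill$\Box$

\section{Subsystems and restrictions}

A {\it subsystem} of $\A$ is a collection $\B=\A\cap U$, where $U\subset V^*$ is a subspace, which we take to be spanned by $\B$. It is {\it non-isotropic} if $G_U$ is non-degenerate on $U^\vee$. When covectors are restricted to a subspace of $V$, we discard the zero restrictions and keep all the others with multiplicity.

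The following statement covers both operations.

\begin{theorem}\label{main}
Let $\A$ be a $\vee$-system and let $W\subset U$ be subspaces of $V^*$ spanned by covectors from $\A$. Put
$$
L=\{x\in U^\vee:\ \gamma(x)=0\ \mbox{ for all }\gamma\in W\}.
$$
If $G_U$ is non-degenerate on $L$, then the restrictions to $L$ of the covectors from $\A\cap U$ form a $\vee$-system.
\end{theorem}
{\bf Proof.} Denote restriction to $L$ by a bar. The canonical form of the restricted collection is $G_U|_L$. Fix $\alpha\in\A\cap U$ with $\bar\alpha\ne0$, so that $\alpha\notin W$, and put $Y=W+\langle\alpha\rangle$. Since $\dim Y^\vee>\dim W$, some non-zero $v\in Y^\vee$ is annihilated by $W$. Thus $v\in L$.

The vector $v$ is a linear combination of the vectors $\gamma^\vee$ with $\gamma\in\A\cap Y$. Hence Lemma~\ref{sum} gives $\varphi_X(v)\in Y$ for every subspace $X\supset Y$. As $W$ vanishes on $L$, we obtain
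\begin{equation}\label{key}
\sum_{\beta\in\A\cap X}\bar\beta(v)\,\bar\beta\ \in\ \langle\bar\alpha\rangle .
\end{equation}

For $X=U$ the left-hand side is $G_U(v,\cdot)|_L$, which is non-zero by non-degeneracy. So, after rescaling, $v$ is the dual vector of $\bar\alpha$ for the new canonical form. Now let $\pi\subset L^*$ be a plane containing $\bar\alpha$. For $X=\{\xi\in U:\bar\xi\in\pi\}\supset Y$, relation (\ref{key}) is exactly the $\vee$-condition for $\bar\alpha$ and $\pi$. \hfill$\Box$

\medskip
The case $W=0$, where $L=U^\vee$, is Theorem 2 of \cite{FV2}.

\begin{cor}\label{sub}
A non-isotropic subsystem $\A\cap U$ of a $\vee$-system is a $\vee$-system on $U^\vee$.
\end{cor}

The case $U=V^*$, $W=\langle\B\rangle$ is Theorem 4 of \cite{FV2}.

\begin{cor}\label{res}
Let $\B$ be a subsystem of a $\vee$-system $\A$, and let $L\subset V$ be the intersection of the hyperplanes $\beta(x)=0$, $\beta\in\B$. If $G$ is non-degenerate on $L$, then the restriction of $\A$ to $L$ is a $\vee$-system.
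\end{cor}

In the real case $G_U$ is positive definite on $U^\vee$, so the non-degeneracy assumptions hold automatically.

A restriction usually contains collinear covectors, and these need no separate treatment. If one prefers, a group $c_1\beta,\dots,c_k\beta$ can be replaced by $(\sum c_i^2)^{1/2}\beta$, or deleted when $\sum c_i^2=0$. This changes none of the maps $\varphi_X$ and creates no new direction, so the result is still a $\vee$-system.

\section{Isotropic subsystems}

A subsystem $\B=\A\cap U$ can also be regarded as a collection of covectors on $V/U^0$, where $U^0$ is the annihilator of $U$. Its canonical form there is non-degenerate exactly when $G_U$ has rank $\dim U$. This is weaker than being non-isotropic, as the line spanned by a single covector with $\alpha(\alpha^\vee)=0$ shows. We prove that the weaker assumption is enough.

Call $\B$ {\it indecomposable} if there is no splitting $U=U_1\oplus U_2$ into non-zero subspaces with $\B\subset U_1\cup U_2$.

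\begin{prop}\label{rank}
Let $\B=\A\cap U$ be a non-empty indecomposable subsystem of a $\vee$-system. Then either $\B$ is non-isotropic, or $G_U$ has rank at most one.
\end{prop}
{\bf Proof.} Let $X\supset U$. By Lemma~\ref{sum}, the map $\xi\mapsto\varphi_X(\xi^\vee)$ preserves $U$ and has every covector of $\B$ as an eigenvector. By indecomposability it acts on $U$ as a scalar $\lambda_X$. Clearly $\lambda_{V^*}=1$. Put
$$
R=\{\xi\in U:\ \eta(\xi^\vee)=0\ \mbox{ for all }\eta\in U\},
$$
so that $R^\vee$ is the radical of $G|_{U^\vee}$ and $\varphi_U(R^\vee)=0$.

If $\lambda_U\ne0$, then $R=0$, and $G_U=\lambda_UG$ is non-degenerate on $U^\vee$.

Let $\lambda_U=0$. Then $G_U(x,\eta^\vee)=0$ for all $x\in V$ and $\eta\in U$, which means that $\varphi_U(V)\subset R$. It remains to show that $\dim R\leqslant1$. Suppose otherwise, and consider a subspace $X=U+\langle\gamma\rangle$ with $\gamma\in\A\setminus\B$. Some non-zero $\xi\in R$ satisfies $\gamma(\xi^\vee)=0$. Then all of $X$ annihilates $\xi^\vee$, so $\varphi_X(\xi^\vee)=0$ and $\lambda_X=0$. Each covector of $\A\setminus\B$ lies in exactly one such $X$, whence
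$$
1=\lambda_{V^*}=\lambda_U+\sum_X(\lambda_X-\lambda_U)=0 .
$$
This is a contradiction. \hfill$\Box$

\begin{cor}
A subsystem $\A\cap U$ of a $\vee$-system is a $\vee$-system on $V/U^0$ if and only if its canonical form on that space is non-degenerate.
\end{cor}
{\bf Proof.} Necessity is part of the definition. For sufficiency, write $\A\cap U$ as a direct sum of indecomposable subsystems $\A\cap U_i$. Since $G_U=\sum G_{U_i}$ has rank $\dim U$, each $G_{U_i}$ has rank $\dim U_i$. By Proposition~\ref{rank}, each summand is one-dimensional or non-isotropic. In the first case it is trivially a $\vee$-system on $V/U_i^0$. In the second case $U_i^\vee\to V/U_i^0$ is an isomorphism, and Corollary~\ref{sub} applies.

In the direct sum, the new dual vector of $\alpha\in\A\cap U_i$ is annihilated by the other summands. Hence the sum in (\ref{vee}) involves only $\pi\cap U_i$, which is either a plane in $U_i$ or the line $\langle\alpha\rangle$. In both cases (\ref{vee}) holds. \hfill$\Box$

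\section{Concluding remarks}

In the setting of Corollary~\ref{res}, the vector $v$ is proportional to the orthogonal projection of $\alpha^\vee$ to $L$, which appears at the end of the proof in \cite{FV2}. The saving comes from applying Lemma~\ref{sum} to this vector directly, with $X$ the preimage of a plane. Choosing $v$ by a dimension count removes the projection as well, and makes the subsystem theorem an instance of the same argument.

The proof of Theorem~\ref{main} works over any field. It also never uses the fact that the isomorphism $\xi\mapsto\xi^\vee$ comes from $G$. The theorem therefore remains true if (\ref{vee}) holds with the dual vectors taken with respect to some other non-degenerate form, even when $G=0$. This is the situation of the complex Euclidean $\vee$-systems of \cite{FV2,FV3}.

\begin{thebibliography}{99}

\bibitem{AF1} M. Alkadhem, M. Feigin, {\it Trigonometric $\vee$-systems and solutions of WDVV equations}, arXiv:2009.11682.

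\bibitem{AF2} M. Alkadhem, M. Feigin, {\it Oriented V-systems}, arXiv:2611.08326.

\bibitem{BP} M. de Borbon, D. Panov, {\it Polyhedral K\"ahler cone metrics on $\mathbb C^n$ singular at hyperplane arrangements}, arXiv:2106.13224.

\bibitem{BV} M. de Borbon, A.P. Veselov, {\it Finiteness theorem for the irreducible real $\vee$-systems}, arXiv:2612.24131.

\bibitem{CV} O.A. Chalykh, A.P. Veselov, {\it Locus configurations and $\vee$-systems}, Phys. Lett. A {\bf 285} (2001), 339--349.

\bibitem{CHL} W. Couwenberg, G. Heckman, E. Looijenga, {\it Geometric structures on the complement of a projective arrangement}, Publ. Math. IH\'ES {\bf 101} (2005), 69--161.

\bibitem{FV1} M.V. Feigin, A.P. Veselov, {\it Logarithmic Frobenius structures and Coxeter discriminants}, Adv. Math. {\bf 212} (2007), 143--162.

\bibitem{FV2} M.V. Feigin, A.P. Veselov, {\it On the geometry of $\vee$-systems}, Amer. Math. Soc. Transl. (2) {\bf 224} (2008), 111--123; arXiv:0710.5729.

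\bibitem{FV3} M.V. Feigin, A.P. Veselov, {\it $\vee$-systems, holonomy Lie algebras, and logarithmic vector fields}, Int. Math. Res. Not. (2018), no.~7, 2070--2098.

\bibitem{V1} A.P. Veselov, {\it Deformations of the root systems and new solutions to generalised WDVV equations}, Phys. Lett. A {\bf 261} (1999), 297--302.

\bibitem{V2} A.P. Veselov, {\it On geometry of a special class of solutions to generalised WDVV equations}, in: Integrability: the Seiberg--Witten and Whitham equations, Gordon and Breach, 2000, 125--135.

\end{thebibliography}

\end{document}
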